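\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\hH}{\widehat{\mathcal H}^2}
\newcommand{\hd}{\widehat d}
\newcommand{\vol}{\mathrm v}
\newcommand{\kato}{\mathrm k}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathop{}\!\mathrm d}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\MCP}{MCP}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Hess}{Hess}

\title{An elementary proof that strong Kato limits can branch}
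\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carron, Mondello and Tewodrose showed that the double of the exterior of a Euclidean disk is a branching non-collapsed strong Kato limit on which all the conditions $\CD(K,\infty)$ and $\MCP(K,N)$ fail. They also showed that its spherical analogue is a non-collapsed strong Kato limit but not a limit of surfaces with a small $L^p$ curvature bound. We give short proofs of both theorems, without heat kernel estimates, volume convergence, topological stability or compactness theorems for singular surfaces. In the second theorem we also remove the smallness assumption.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to prove the two main theorems of \cite{CMT} by elementary means. These theorems separate strong Kato limits from spaces with a synthetic lower Ricci bound, and from limits under an integral curvature bound.

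We first fix the terminology, which we only need in dimension two. Let $(M,g)$ be a complete connected smooth surface, with area measure $\vol_g$, Gauss curvature $K_g$ and non-negative Laplacian $\Delta_g$. Writing $u_\pm=\max(\pm u,0)$, its Kato constant is
\[
\kato_T(M,g)=\sup_{x\in M}\int_0^T\big[e^{-s\Delta_g}(K_g)_-\big](x)\di s .
\]
A pointed Gromov--Hausdorff limit of such surfaces $(M_\ell,g_\ell,o_\ell)$ is a \emph{non-collapsed strong Kato limit} when, for some $T_0>0$ and some non-decreasing $f\colon(0,T_0]\to\R_+$,
\[
\sup_\ell\kato_T(M_\ell,g_\ell)\le f(T)\ \text{ on }(0,T_0],\qquad
\int_0^{T_0}\frac{f(T)}{T}\di T<\infty,
\]
and the areas of the balls $B(o_\ell,\sqrt{T_0})$ stay away from zero.

G.~Carron, I.~Mondello and D.~Tewodrose extended much of the Cheeger--Colding theory to these spaces \cite{CMT1,CMT2}. Finite-dimensional $\RCD$ spaces, and Ricci limits with them, are non-branching by a theorem of Q.~Deng \cite{Deng}. The first example of \cite{CMT} shows that this property does not extend. It is the double of the complement of the open unit disk in $\R^2$, that is,
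\[
\cC=\R\times(\R/2\pi\Z),\qquad \widehat g=\di t^2+(1+|t|)^2\di\theta^2 .
\]
We write $\hd$ for its distance and $\hH$ for its Hausdorff measure.

\begin{theo}[\cite{CMT}]\label{thm:A}
The space $(\cC,\hd)$ is a non-collapsed strong Kato limit, and it is branching. Equipped with $\hH$, it is essentially branching, and it violates $\CD(K,\infty)$ and $\MCP(K,N)$ for all $K\in\R$ and $N\in[1,\infty)$.
\end{theo}

The second example is the double of the complement of an open disk of radius $\alpha\in(0,\pi/2)$ in the unit sphere. This is $\bS^2$ with the metric
\[
\overline g=\di t^2+\sin^2(\alpha+|t|)\di\theta^2,\qquad |t|\le\pi-\alpha .
\]
(The conformal formula of \cite[Section 4]{CMT} describes the same family, with $\pi/2-\alpha$ as parameter.)

\begin{theo}\label{thm:B}
The space $(\bS^2,\overline g)$ is a non-collapsed strong Kato limit. If closed surfaces $(M_\ell,g_\ell)$ converge to it in the Gromov--Hausdorff sense, then for every $p>1$,
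\[
\sup_\ell\fint_{M_\ell}(K_{g_\ell})_-^p\di\vol_{g_\ell}=+\infty .
\]
\end{theo}

The second theorem of \cite{CMT} excludes the sequences along which $\fint(K_{g_\ell}+\kappa^2)_-^p$ stays below a threshold of Petersen--Wei type \cite{PW}, depending on $p$, $\kappa$ and a diameter bound. Since $(K_g)_-\le(K_g+\kappa^2)_-+\kappa^2$, Theorem \ref{thm:B} contains it, whatever the threshold.

The only earlier proofs we know are those of \cite{CMT}. There, the Kato bound comes from a general criterion for conformal metrics, which rests on heat regularization, on the Li--Yau estimates and on the stability of Gaussian bounds under bi-Lipschitz changes of metric. We neither use nor reprove this criterion. We round off the function $|t|$ and bound the negative curvature by the Laplacian of one compactly supported function, plus a constant. The only estimate needed on the heat semigroup is then the maximum principle. All the geometric assertions of Theorem \ref{thm:A} follow from a single lemma on midpoints, proved by the parallelogram law, so the geodesics of $\cC$ need not be determined.

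For the $L^p$ statement, the proof in \cite{CMT} makes the curvature measures converge. It uses Perelman's stability theorem, volume continuity for Kato limits, Debin's compactness theorem \cite{Debin} and Alexandrov's convergence theorem. We replace these by an inequality between the distances of four points, which passes directly to Gromov--Hausdorff limits.

Besides the examples, we take from \cite{CMT} the idea of integrating a Laplacian along the heat flow, the use of the reflection and of a null set of intermediate points, and the idea of opposing an $L^p$ bound to curvature concentrated on a circle. That the measure of a hypersurface is of Kato class is well known; see \cite{ERST,BT} for its role on manifolds with boundary. For one ball, Lemma \ref{lem:area} is classical, see \cite{Fiala} and \cite[Section 3.1]{Debin}. Lemma \ref{lem:median} is a variant, free of topological assumptions, of Alexandrov's comparison of a triangle with a Euclidean one up to the curvature it encloses \cite{AZ}. We prove both by integrating the Jacobi equation along rays, in the spirit of \cite{PW}.

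Section \ref{sec:Kato} shows that the two examples are non-collapsed strong Kato limits. Sections \ref{sec:A} and \ref{sec:B}, which are independent of it, complete the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\section{Doubled warped metrics and strong Kato limits}\label{sec:Kato}

\subsection{The Kato constant and test functions}

\begin{lem}\label{lem:test}
Let $(M,g)$ be a complete surface. If $(K_g)_-\le b-\Delta_gw$ for a constant $b\ge0$ and a function $w\in C_c^\infty(M)$, then $\kato_T(M,g)\le bT+2\|w\|_\infty$ for all $T>0$.
\end{lem}

\begin{proof}
The heat semigroup preserves positivity and contracts $L^\infty$. Moreover $\partial_se^{-s\Delta_g}w=-e^{-s\Delta_g}\Delta_gw$. Hence
\[
\int_0^Te^{-s\Delta_g}(K_g)_-\di s\le bT+e^{-T\Delta_g}w-w\le bT+2\|w\|_\infty.\qedhere
\]
\end{proof}

\subsection{Smoothing the two examples}

\begin{prop}\label{prop:Kato}
Both $(\cC,\widehat g)$ and $(\bS^2,\overline g)$ are non-collapsed strong Kato limits, with $f(T)=C\sqrt T$.
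\end{prop}

\begin{proof}
Let $(M,g)$ be either space. Then $g=\di t^2+h(|t|)^2\di\theta^2$, where $h(s)=1+s$ or $h(s)=\sin(\alpha+s)$. In both cases $|h'|\le1$ and $h''\le0$. Fix $a>0$ such that $h>0$ on $[0,2a]$. Fix also a smooth convex function $\rho_1$ on $\R$ equal to $|t|$ for $|t|\ge1$, and $\chi\in C_c^\infty((-2,2))$ with $\chi(s)=s$ on $[0,1]$. The constants $C$ below depend only on these data.

For $\eps\in(0,a]$, set
\[
\rho(t)=\eps\rho_1(t/\eps),\qquad g_\eps=\di t^2+h(\rho(t))^2\di\theta^2 .
\]
By convexity and scaling,
\[
|t|\le\rho\le\max(|t|,\eps),\qquad|\rho'|\le1,\qquad\rho''\ge0,\qquad\rho\rho''\le C .
\]
The metric $g_\eps$ is smooth and complete, equals $g$ on $\{|t|\ge\eps\}$, and satisfies $(1-C\eps)g\le g_\eps\le(1+C\eps)g$. For any fixed base point, this gives pointed Gromov--Hausdorff convergence and non-collapsing as $\eps\to0$.

Since $h''\le0$ and $\rho''$ is supported in $[-\eps,\eps]$, we have
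\begin{equation}\label{eq:curv}
K_{g_\eps}=-\frac{h''(\rho)\rho'^2+h'(\rho)\rho''}{h(\rho)}\ge-C\rho''.
\end{equation}
Given $T\in(0,a^2]$, put $\delta=\sqrt T$ and $w=\delta\,\chi(\rho/\delta)$. This function is smooth and supported in $\{|t|\le2a\}$, and $|w|\le C\delta$. From $-\Delta_{g_\eps}w=w''+\frac{h'(\rho)}{h(\rho)}\rho'w'$ we get
\[
\rho''+\Delta_{g_\eps}w=\big(1-\chi'(\rho/\delta)\big)\rho''-\frac{\chi''(\rho/\delta)}{\delta}\rho'^2-\chi'(\rho/\delta)\frac{h'(\rho)}{h(\rho)}\rho'^2 .
\]
The first term on the right vanishes unless $\rho\ge\delta$, and then $\rho''\le C/\delta$. The second is bounded by $C/\delta$. The third vanishes unless $\rho\le2a$, so it is bounded by $C\le Ca/\delta$. With \eqref{eq:curv}, this yields
\[
(K_{g_\eps})_-\le C\rho''\le\frac{C'}{\delta}-\Delta_{g_\eps}(Cw),
\]
where $C'$ is another such constant. By Lemma \ref{lem:test}, $\kato_T(M,g_\eps)\le C(T/\delta+\delta)=2C\sqrt T$, uniformly in $\eps$.
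\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

In this section, geodesics are minimizing and parametrized with constant speed on $[0,1]$. Any two points of $\cC$ are joined by one, since $\cC$ is a proper length space. The circle $\cS=\{t=0\}$ is $\hH$-null.

\subsection{The gluing circle captures midpoints}

Fix $\eta\in(0,1]$, put $\tau=\eta^2/100$, and let $\Gamma$ be the set of geodesics from $A_0$ to $A_1$, where
\[
A_0=[-\tau,\tau]\times[0,\eta],\qquad A_1=[-\tau,\tau]\times[2\eta,3\eta].
\]

\begin{lem}\label{lem:mid}
Every $\gamma\in\Gamma$ satisfies $\gamma(1/2)\in\cS$.
\end{lem}

\begin{proof}
We have $\widehat g\ge\di t^2+\di\theta^2$, with equality along $\cS$. So $\gamma$ has length at least $\eta$. For the same reason, if $y,z\in\cS$ and $x\notin\cS$, then $\hd(y,x)+\hd(x,z)$ is strictly larger than the angular distance from $y$ to $z$, which is $\hd(y,z)$. Thus a geodesic with both ends on $\cS$ stays in $\cS$.

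Suppose that $\gamma(1/2)\notin\cS$. Let $(u,v)\subset(0,1)$ be the largest open interval around $1/2$ on which $\gamma$ avoids $\cS$. The points $\gamma(u),\gamma(v)$ cannot both lie on $\cS$, so $u=0$ or $v=1$. Hence $\gamma([u,v])$ is a straight segment $[P,Q]$ of length at least $\eta/2$ in one of the two copies of $\{X\in\R^2:|X|\ge1\}$. Its ends lie in $\cS\cup A_0\cup A_1$, so $|P|,|Q|\le1+\tau$. The parallelogram law gives the contradiction
\[
1\le\Big|\frac{P+Q}2\Big|^2=\frac{|P|^2+|Q|^2}2-\frac{|P-Q|^2}4\le1+3\tau-\frac{\eta^2}{16}<1.\qedhere
\]
\end{proof}

Let $\mu_i$ be the normalized restriction of $\hH$ to $A_i$, and let $e_s(\gamma)=\gamma(s)$. An \emph{optimal geodesic plan} is a probability measure $\Pi$ on geodesics such that $(e_0,e_1)_\#\Pi$ is an optimal coupling of its marginals for the cost $\hd^{\,2}$. We use the standard fact that such plans exist from $\mu_0$ to $\mu_1$, and that each $W_2$-geodesic from $\mu_0$ to $\mu_1$ is $s\mapsto(e_s)_\#\Pi$ for one of them \cite[Corollary 7.22]{Villani}. These plans are carried by $\Gamma$.

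\subsection{The cylinder is branching and essentially branching}

A \emph{branching pair} consists of two distinct geodesics that agree on some interval $[0,c]$ with $c>0$. A space containing such a pair is \emph{branching}. It is \emph{essentially branching} if, for some optimal geodesic plan between absolutely continuous measures, every set of full measure contains a branching pair. This is the negation of the property introduced in \cite{RS}.

\begin{prop}\label{prop:branch}
The space $(\cC,\hd,\hH)$ has both properties.
\end{prop}

\begin{proof}
The isometry $\sigma(t,\theta)=(-t,\theta)$ fixes $\cS$ pointwise and preserves $A_1$ and $\mu_1$. For $\gamma\in\Gamma$ going from $x$ to $y$, let $\gamma^*$ be equal to $\gamma$ on $[0,1/2]$ and to $\sigma\circ\gamma$ on $[1/2,1]$. By Lemma \ref{lem:mid}, this is a continuous path from $x$ to $\sigma y$ with the same speed as $\gamma$. So $\hd(x,\sigma y)\le\hd(x,y)$, and exchanging $y$ with $\sigma y$ gives equality. Therefore $\gamma^*\in\Gamma$, and $(\gamma,\gamma^*)$ is a branching pair whenever $\gamma(1)\notin\cS$.

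Take an optimal geodesic plan from $\mu_0$ to $\mu_1$. Its image under the continuous involution $\gamma\mapsto\gamma^*$ has the same marginals and the same cost. The average $\Pi$ of the two plans is thus optimal and invariant. If $\Pi(G)=1$, then $\Pi$-almost every $\gamma$ satisfies $\gamma\in G$, $\gamma^*\in G$ and $\gamma(1)\notin\cS$. So $G$ contains a branching pair.
\end{proof}

\subsection{The cylinder is neither CD nor MCP}

\begin{prop}\label{prop:CD}
For all $K\in\R$ and $N\in[1,\infty)$, the conditions $\CD(K,\infty)$ and $\MCP(K,N)$ fail on $(\cC,\hd,\hH)$.
\end{prop}

\begin{proof}
The condition $\CD(K,\infty)$ of \cite{Sturm} would provide a $W_2$-geodesic $(\mu_s)$ from $\mu_0$ to $\mu_1$ whose entropy relative to $\hH$ satisfies
\[
\Ent(\mu_{1/2})\le\tfrac12\Ent(\mu_0)+\tfrac12\Ent(\mu_1)-\tfrac K8W_2^2(\mu_0,\mu_1)<\infty .
\]
But $\mu_{1/2}$ is carried by the null set $\cS$, by Lemma \ref{lem:mid}, so its entropy is infinite.

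Since $\MCP(K,N)$ weakens as $N$ grows, we may assume $N>1$. Take $x\in A_0$. If $K>0$, choose $\eta$ so small that $A_0\cup A_1$ has diameter less than $\pi\sqrt{(N-1)/K}$. By \cite[Definition 2.1]{Ohta}, $\MCP(K,N)$ would provide a probability measure $\Pi$ on the geodesics from $x$ to $A_1$ such that
\[
(e_{1/2})_\#(\beta\,\Pi)\le\hH,
\]
where $\beta$ is an explicit positive function of the length of the geodesic. By Lemma \ref{lem:mid}, evaluating on $\cS$ gives $0<\int\beta\di\Pi\le0$, which is absurd.
\end{proof}

Propositions \ref{prop:Kato}, \ref{prop:branch} and \ref{prop:CD} prove Theorem \ref{thm:A}.

\begin{rem}
For every $x\in A_0$, the midpoints between $x$ and $A_1$ form a null set. So the space is also degenerate in the sense of \cite{Kell}, as observed in \cite{CMT}.
\end{rem}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

For four points of a metric space, set
\[
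\cD(x,y,z,m)=d(x,y)^2+d(x,z)^2-2d(x,m)^2-\tfrac12d(y,z)^2 .
\]
In the Euclidean plane, this vanishes when $m$ is the midpoint of $y$ and $z$. We bound it from above on smooth surfaces, and from below along the gluing circle of $(\bS^2,\overline g)$.

\subsection{Areas and medians on a smooth surface}

Let $(M,g)$ be a closed surface, and write $\omega^-(E)=\int_E(K_g)_-\di\vol_g$. We use the following textbook facts, see \cite{Sakai} and \cite[Chapter 10, Third Appendix]{Villani}. The relation $y\in\Cut(x)$ is closed and symmetric, cut loci and metric spheres are null sets, and $d(x,\cdot)^2$ is semiconcave. The complement of $\Cut(x)\cup\{x\}$ has polar coordinates $0<r<c(\theta)$, in which $g=\di r^2+J^2\di\theta^2$ with
\begin{equation}\label{eq:Jacobi}
J>0,\qquad J_{rr}=-K_gJ\le(K_g)_-J,\qquad J(0,\theta)=0,\qquad J_r(0,\theta)=1 .
\end{equation}

\begin{lem}\label{lem:area}
If $U=B(x_1,R)\cup\dots\cup B(x_N,R)$, then
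\[
\vol_g(U)\le N\pi R^2+\frac{R^2}2\,\omega^-(U).
\]
\end{lem}

\begin{proof}
Partition $U$ into sets $U_i\subset B(x_i,R)$ by assigning each point to its nearest center, the least index breaking ties. If $z$ lies on a minimizing geodesic from $x_i$ to $y\in U_i$, then for every $j$,
\[
d(z,x_j)-d(z,x_i)\ge d(y,x_j)-d(y,x_i),
\]
so $z\in U_i$. In polar coordinates at $x_i$, we thus have $U_i=\{r<b(\theta)\}$ up to a null set, with $b\le\min(R,c)$. For $r<b(\theta)$, \eqref{eq:Jacobi} gives
\[
J(r,\theta)\le r\Big(1+\int_0^{b(\theta)}\big[(K_g)_-J\big](s,\theta)\di s\Big).
\]
Integrating in $r$ and $\theta$, we get $\vol_g(U_i)\le\frac{R^2}2\big(2\pi+\omega^-(U_i)\big)$. Now sum over $i$.
\end{proof}

\begin{lem}\label{lem:median}
If a minimizing geodesic from $y$ to $z$, with midpoint $m$, is contained in the open ball $B(x,R)$, then
\[
\cD(x,y,z,m)\le R\,d(y,z)\,\omega^-(B(x,R)).
\]
\end{lem}

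\begin{proof}
Parametrize the geodesic by arc length as $\gamma\colon[-\lambda,\lambda]\to M$. Let $I$ be the open set of those $s\in(-\lambda,\lambda)$ for which $\gamma(s)\notin\Cut(x)\cup\{x\}$. Each $\Cut(\gamma(s))$ is null, so by symmetry and Fubini's theorem, $I$ has full measure for almost every $x$. The hypothesis is open in $x$ and both sides of the inequality are continuous in $x$. We may therefore assume that $I$ has full measure.

For $s\in I$, let $(r(s),\theta(s))$ be the polar coordinates of $\gamma(s)$ around $x$, so that $\dot r^2+J^2\dot\theta^2=1$. Set
\[
F(s)=d(x,\gamma(s))^2-s^2,\qquad q(\theta)=\int_0^{\min(R,c(\theta))}(K_g)_-J\di r .
\]
Since $(rJ_r-J)_r=rJ_{rr}$, \eqref{eq:Jacobi} gives $rJ_r-J\le Rq(\theta)$ for $r<\min(R,c(\theta))$. Using $\Hess(r^2/2)=\di r^2+rJJ_r\di\theta^2$ and $J|\dot\theta|\le1$, we obtain on $I$
\[
F''=2(rJ_r-J)J\dot\theta^2\le2R\,q(\theta)\,|\dot\theta| .
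\]

The map $s\mapsto\theta(s)$ is injective on $\{s\in I:\dot\theta(s)\ne0\}$. Indeed, if $\theta(s_1)=\theta(s_2)$ with $s_1<s_2$ in $I$, then $\gamma(s_1)$ and $\gamma(s_2)$ lie on one ray from $x$, before its cut point. This ray is the only minimizing geodesic between them, so $\gamma$ follows it and $\dot\theta(s_1)=0$. A change of variables now gives
\[
\int_I(F'')_+\di s\le2R\int_0^{2\pi}q(\theta)\di\theta=2R\,\omega^-(B(x,R)).
\]

Finally, $F$ is Lipschitz and semiconcave, so its second distributional derivative is a finite measure $\nu$ on $(-\lambda,\lambda)$ with non-positive singular part. As $I$ has full measure,
\[
\cD(x,y,z,m)=F(\lambda)+F(-\lambda)-2F(0)=\int(\lambda-|s|)\di\nu(s)\le\lambda\int_I(F'')_+\di s .
\]
This proves the lemma, because $2\lambda=d(y,z)$.
\end{proof}

\subsection{Medians along the gluing circle}

Let $\overline d$ be the distance of $\overline g$. On the band $\{|t|\le\pi-2\alpha\}$ we have $\overline g\ge\di t^2+\sin^2\!\alpha\di\theta^2$, with equality along the circle $\{t=0\}$. A path that starts on this circle and leaves the band has length at least $\pi-2\alpha$. As at the start of the proof of Lemma \ref{lem:mid}, it follows that
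\begin{equation}\label{eq:arc}
\parbox{0.84\linewidth}{if two points of $\{t=0\}$ are at distance less than $\pi-2\alpha$, then every minimizing geodesic between them is an arc of $\{t=0\}$.}
\end{equation}

\begin{lem}\label{lem:defect}
For $\delta>0$ small enough in terms of $\alpha$, and any $\theta$, let
\[
m=(0,\theta),\quad x=(\delta,\theta),\quad y=\Big(0,\theta-\frac\delta{\sin\alpha}\Big),\quad z=\Big(0,\theta+\frac\delta{\sin\alpha}\Big).
\]
Then $\overline d(x,m)=\delta$, $\overline d(y,z)=2\delta$, the point $m$ is the only midpoint of $y$ and $z$, and
\[
\cD(x,y,z,m)\ge\delta^3\cot\alpha .
\]
\end{lem}

\begin{proof}
The first claim is clear, and the next two follow from \eqref{eq:arc}. The folding map
\[
(t,\theta)\mapsto\big(\sin(\alpha+|t|)e^{i\theta},\cos(\alpha+|t|)\big)\in\mathbb C\times\R
\]
preserves lengths, so it is $1$-Lipschitz. Hence
\begin{align*}
\overline d(x,y)^2=\overline d(x,z)^2&\ge4\sin^2\frac\delta2+4\sin\alpha\,\sin(\alpha+\delta)\,\sin^2\frac\delta{2\sin\alpha}\\
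&=2\delta^2+\delta^3\cot\alpha+O(\delta^4).
\end{align*}
Thus $\cD(x,y,z,m)\ge2\delta^3\cot\alpha+O(\delta^4)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The first assertion is in Proposition \ref{prop:Kato}. For the second, suppose that $(M_\ell,g_\ell)$ converges to $(\bS^2,\overline g)$ and that $\fint_{M_\ell}(K_{g_\ell})_-^p\le\Lambda^p$ for all $\ell$, where $p>1$ and $\Lambda>0$. Write $\vol_\ell$ and $\omega_\ell^-$ for the measures attached to $g_\ell$.

\smallskip
\textbf{Step 1.} \emph{Sets of small area carry little negative curvature.}
Let $R=\Lambda^{-1/2}$. Since the sequence converges to a compact space, each $M_\ell$ is covered by $N_0$ balls of radius $R$, with $N_0$ independent of $\ell$. As $\omega_\ell^-(M_\ell)\le\Lambda\vol_\ell(M_\ell)$, Lemma \ref{lem:area} gives
\[
\vol_\ell(M_\ell)\le N_0\pi R^2+\tfrac12\vol_\ell(M_\ell).
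\]
So the areas are bounded by $V=2N_0\pi R^2$. By H\"older's inequality, every Borel set $E\subset M_\ell$ satisfies
\begin{equation}\label{eq:Holder}
\omega_\ell^-(E)\le\Lambda V^{1/p}\,\vol_\ell(E)^{1-1/p}\le\Lambda V .
\end{equation}

\smallskip
\textbf{Step 2.} \emph{A chain of small balls carries a definite amount.}
Fix a small $\delta>0$. The gluing circle has length $2\pi\sin\alpha$. Place on it $N=\lfloor\pi\sin\alpha/(5\delta)\rfloor$ equally spaced points $m_i$. By \eqref{eq:arc} they are at least $10\delta$ apart. Let $x_i,y_i,z_i$ be the points associated with $m_i$ in Lemma \ref{lem:defect}. The points $x_i$ are at least $8\delta$ apart.

Choose $x_i^\ell,y_i^\ell,z_i^\ell\in M_\ell$ converging to $x_i,y_i,z_i$, and a minimizing geodesic $\gamma_i^\ell$ from $y_i^\ell$ to $z_i^\ell$, with midpoint $m_i^\ell$. Any subsequential limit of $m_i^\ell$ is a midpoint of $y_i$ and $z_i$, so $m_i^\ell\to m_i$. In particular, $\gamma_i^\ell$ stays within distance $2\delta+o(1)$ of $x_i^\ell$. For large $\ell$, the balls $B_i^\ell=B(x_i^\ell,3\delta)$ are therefore disjoint, and $B_i^\ell$ contains $\gamma_i^\ell$. Lemmas \ref{lem:median} and \ref{lem:defect} give
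\[
\liminf_{\ell\to\infty}\omega_\ell^-(B_i^\ell)\ge\frac{\cD(x_i,y_i,z_i,m_i)}{3\delta\cdot2\delta}\ge\frac{\delta\cot\alpha}6 .
\]
As $\delta\to0$, the number $N\delta\cot\alpha/6$ tends to $\pi\cos\alpha/30>\cos\alpha/10$. So for every small $\delta$ there is an index $\ell$ such that $U=\bigcup_iB_i^\ell$ satisfies
\[
\omega_\ell^-(U)\ge\frac{\cos\alpha}{10}.
\]

\smallskip
\textbf{Step 3.} \emph{This chain has small area.}
By Lemma \ref{lem:area} and \eqref{eq:Holder},
\[
\vol_\ell(U)\le9\pi N\delta^2+\tfrac92\Lambda V\delta^2\le C\delta,
\]
with $C$ independent of $\delta$ and $\ell$. Applying \eqref{eq:Holder} once more, we get
\[
0<\frac{\cos\alpha}{10}\le\Lambda V^{1/p}(C\delta)^{1-1/p}.
\]
This is false for small $\delta$, since $p>1$.
\end{proof}

\end{document}
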